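\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[noadjust,sort]{cite}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Problem}{Problem}[section]
\numberwithin{equation}{section}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\calF{\mathcal{F}}
\def\calL{\mathcal{L}}
\def\calH{\mathcal{H}}
\def\calT{\mathcal{T}}
\def\supp{\operatorname{supp}}
\def\vol{\operatorname{vol}}
\def\Reals{{\mathbb{R}}}
\def\Complexes{{\mathbb{C}}}
\def\one{\mathbf{1}}

\begin{document}

\title{Asymptotically exact stability in Fourier synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the recovery of a compactly supported Sobolev function on $\Reals^d$ from noisy values of its Fourier transform on a cube or a ball of radius $r$. We find the asymptotics of the smallest possible worst-case error, with the exact constant and uniformly in $r$. The answer is expressed through an effective bandwidth defined by an elliptic integral, and it is attained by a linear reconstruction. We also determine the error up to a constant factor for all values of the noise level and of the a priori parameters. These results give the optimal form of the H\"older-logarithmic estimate of Isaev and Novikov and answer their question about the threshold exponent in dimension one.
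\end{abstract}

\section{Introduction}\label{S:intro}

Throughout the paper, $d\geq 1$ and \emph{the Fourier transform} is normalised by
\[
 \calF v(\xi):=\frac{1}{(2\pi)^d}\int_{\Reals^d}e^{i\xi x}v(x)\,dx,
 \qquad\text{so that}\qquad
 \|v\|_{\calL^2}^2=(2\pi)^d\|\calF v\|_{\calL^2}^2 .
\]
Norms of functions are taken over $\Reals^d$ unless a domain is indicated. For compactly supported $v$, the function $\calF v$ is entire, so its exact values on an open set determine $v$. Noisy values give access only to a finite band of frequencies. Our aim is to find this band precisely.

\begin{Problem}\label{Problem1}
Recover a function $v$, supported in a known compact set, from the values of $\calF v$ given with an error at most $\delta$ on a cube or a ball $B_r$ of radius $r$.
\end{Problem}

Isaev and Novikov \cite[Theorem 3.1]{IN2020} proved a H\"older-logarithmic stability estimate for this problem, depending on a parameter $\tau\in[0,1]$. For $v$ bounded in the Sobolev space $\calH^m$, it gives an $\calL^2$ error $O((\ln\delta^{-1})^{-\mu})$ for every $\mu<m$. Their examples exclude $\mu>m$ if $d\geq2$, and $\mu>m+\frac12$ if $d=1$. They left open the threshold exponent for $d=1$, and they suggested that the dependence of the estimate on the a priori parameters could be improved; see \cite[Sections 3 and 6.3]{IN2020}. Other norms and rapidly decaying functions are treated in \cite{IN2021}.

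Upper bounds of the order $(\ln\ln\delta^{-1}/\ln\delta^{-1})^m$ are known. For $d=1$, such a bound is proved in \cite[Theorem 3.1]{IN2022} using prolate spheroidal wave functions. Qiu, Xu, Zhao and Zhao \cite[Section 3.3]{QXZZ} obtain one, uniformly for large bandwidths, for a related inverse source problem with $d\geq2$. This order can also be extracted from \cite[Theorem 3.1]{IN2020} by taking $1-\tau=1/\ln\ln\delta^{-1}$; the constant obtained in this way turns out to be too large by the factor $(4e)^m$. Frequency-dependent lower bounds for linearised inverse scattering are given by Kow, Salo and Zou \cite{KSZ}. When there is no condition on the support, no extrapolation is possible, and the exact recovery error on the line was found by Magaril-Il'yaev and Osipenko \cite{MO2003}. For Problem \ref{Problem1}, we are not aware of earlier matching upper and lower bounds, even up to a constant factor.

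As in \cite{IN2020}, the upper bounds go through a second problem.

\begin{Problem}\label{Problem2}
From the same data, recover $\calF v$ on a larger set $B_\rho$, where $\rho>r$.
\end{Problem}

We treat cubes and balls together. Fix a real $m>0$, a convex body $A\subset\Reals^d$ (compact, with non-empty interior), and two norms $\|\cdot\|$ and $p$ on $\Reals^d$. Let
\begin{gather*}
 B_r:=\{\xi\in\Reals^d:\|\xi\|\leq r\},\qquad
 \ell_A(\xi):=\tfrac12\max_{x,y\in A}(x-y)\xi,\\
 |v|_m^2:=(2\pi)^d\int_{\Reals^d}p(\xi)^{2m}|\calF v(\xi)|^2d\xi .
\end{gather*}
We assume that
\begin{equation}\label{geom}
 \ell_A(\xi)\leq\|\xi\|\leq p(\xi)\ \text{ for all }\xi,
 \qquad \ell_A(\xi_0)=p(\xi_0)=1\ \text{ for some }\xi_0 .
\end{equation}
This holds in the setting of \cite{IN2020}, where $m$ is an integer, $A=\{\sum_j|x_j|\leq1\}$, $B_r=[-r,r]^d$ and $p(\xi)^{2m}=\sum_j\xi_j^{2m}$, that is, $|v|_m^2=\sum_j\|\partial_j^mv\|_{\calL^2}^2$. It also holds if both norms are Euclidean and $A$ is any convex body of diameter $2$, which is the natural setting for inverse scattering.

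Given $\sigma,\gamma,r,\delta>0$ and $N\in(0,\infty]$, the unknown function $v\in\calL^2(\Reals^d)$ and the data $w$ are assumed to satisfy
\begin{gather}
 \supp v\subseteq\sigma A,\qquad |v|_m\leq\gamma,\qquad \|v\|_{\calL^1}\leq(2\pi)^dN,\label{ass1}\\
 \|w-\calF v\|_{\calL^\infty(B_r)}\leq\delta.\label{ass2}
\end{gather}
The \emph{optimal error} and the \emph{modulus of stability} are
\begin{align*}
 E_N&:=\inf_{\calT}\sup\big\{\|v-\calT[w]\|_{\calL^2}: v,w\text{ satisfy \eqref{ass1} and \eqref{ass2}}\big\},\\
 \omega_N&:=\sup\big\{\|v\|_{\calL^2}: v\text{ satisfies \eqref{ass1} and }\|\calF v\|_{\calL^\infty(B_r)}\leq\delta\big\},
\end{align*}
where $\calT$ runs over all maps from $\calL^\infty(B_r)$ to $\calL^2(\Reals^d)$. We have $\omega_N\leq E_N$, since the data $w=0$ cannot distinguish a function $v$ admissible for $\omega_N$ from $-v$.

Define
\begin{equation}\label{def_Phi}
 \Phi(r,R):=\int_r^R\sqrt{\frac{R^2-t^2}{t^2-r^2}}\,dt\quad\text{for }R>r,
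 \qquad \Phi(r,R):=0\quad\text{for }R\leq r .
\end{equation}
This function is homogeneous of degree one, and it is continuous and non-decreasing in $R$. Let
\[
 b:=\vol\{\xi:p(\xi)\leq1\},\qquad a:=\Big(\frac{(2\pi)^d\,b\,d}{2m+d}\Big)^{1/2}.
\]
The \emph{effective bandwidth} $R_*$ is the unique positive solution of
\begin{equation}\label{def_R}
 a\,\delta\,R_*^{\,m+d/2}\,e^{\sigma\Phi(r,R_*)}=\gamma,
\end{equation}
and we put
\begin{equation}\label{def_Omega}
 \Omega:=\Big(\frac{2m}{d}\,a^2R_*^{\,d}\,\delta^2+\gamma^2R_*^{-2m}\Big)^{1/2}
 =\frac{\gamma}{R_*^{\,m}}\Big(1+\frac{2m}{d}\,e^{-2\sigma\Phi(r,R_*)}\Big)^{1/2}.
\end{equation}
Our results are as follows.
\begin{itemize}
\item Both $E_\infty$ and $\omega_\infty$ equal $(1+o(1))\,\Omega$ as $\sigma R_*\to\infty$, uniformly in all the parameters, and a linear reconstruction attains this error. The same is true for finite $N$ unless $N$ is very small; see Theorem \ref{T:exact}.
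\item For all values of the parameters, $E_N$ and $\omega_N$ are comparable to $\gamma S^{-m}$, where
\begin{equation}\label{def_S}
 S:=\max\big\{R_*,\ \sigma^{-1},\ (\gamma/N)^{2/(2m+d)}\big\};
\end{equation}
see Theorem \ref{T:order}. In particular, the first statement applies whenever $E_\infty$ is small compared with the trivial bound $\gamma\sigma^m$.
\item If all parameters except $\delta$ are fixed and $\delta\to0$, then
\[
 E_N\sim\omega_N\sim\gamma\,\Big(\frac{\sigma\ln\ln\delta^{-1}}{\ln\delta^{-1}}\Big)^m;
\]
see Corollary \ref{C:log} and its proof. Hence the threshold exponent is $m$ in every dimension, including $d=1$, and it is not attained.
\end{itemize}

Several ingredients come from earlier work. An elliptic integral equivalent to \eqref{def_Phi} governs the decay of prolate eigenvalues; see Bonami and Karoui \cite{BK2017}. We do not use prolate functions. Instead, $\Phi$ appears as the depth of a subharmonic function of the classical comb type \cite{EY2012}. Continuation along lines through the origin is used in \cite{IN2021}, and potential theory is applied to a different extrapolation problem in \cite{BDM2019}. The passage from a quadratic inequality to a least-squares method goes back to Miller \cite{Miller1970} and to Melkman and Micchelli \cite{MM1979}. The first term of the weight \eqref{def_mu} and the two-part shape of the example in Section \ref{S:lower1} are modelled on the problem without a support condition \cite{MO2003}.

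Section \ref{S:con} concerns Problem \ref{Problem2}, and Section \ref{S:rec} contains the main theorems for Problem \ref{Problem1}. A technical lemma is proved in Section \ref{S:lemma}, and the lower bounds are proved in Section \ref{S:ill}. Section \ref{S:further} lists what remains open. Positive constants $c,C$ may change from line to line. They depend only on $d$, $m$, $A$, the two norms, and the exponent $\alpha$ where it is present. We write $\asymp$ for two-sided bounds with such constants.

\section{H\"older stability in Problem \ref{Problem2}}\label{S:con}

For $0<r<R$ and $r\leq\rho\leq R$, let
\[
 \Psi(\rho)=\Psi_{r,R}(\rho):=\int_\rho^R\sqrt{\frac{R^2-t^2}{t^2-r^2}}\,dt,
 \qquad\text{so that }\Psi(r)=\Phi(r,R).
\]
The integrand lies between $(R-t)/t$ and $R/\sqrt{t^2-r^2}$. Therefore
\begin{equation}\label{Phi1}
 R\ln\frac Rr-R\leq\Phi(r,R)\leq R\ln\frac{2R}{r}.
\end{equation}
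Writing $\sqrt{R^2-t^2}=\int_t^Rs\,(s^2-t^2)^{-1/2}ds$, we also get
\[
 \Phi(r,R)=\int_r^R\bigg(\int_r^s\frac{s\,dt}{\sqrt{(s^2-t^2)(t^2-r^2)}}\bigg)ds .
\]
The inner integral is at least $\int_r^sdt/t=\ln(s/r)$. It is also at least $\pi/2$, as one sees by replacing the numerator $s$ with $t$. Hence
\begin{equation}\label{Phi2}
 \Phi(r,R')-\Phi(r,R)\geq\tfrac12(R'-R)\ln\frac{eR}{r}\qquad\text{for }r\leq R\leq R'.
\end{equation}

The following function is used for both the upper and the lower bounds.

\begin{Lemma}\label{L:u}
Let $0<r<R$ and $\Sigma:=\{t\in\Reals:|t|\leq r\text{ or }|t|\geq R\}$. There is a continuous subharmonic function $u$ on $\Complexes$, harmonic in $\Complexes\setminus\Sigma$, with the following properties.
\begin{itemize}
\item[(a)] For real $t$, the value $u(t)$ equals $-\Phi(r,R)$ if $|t|\leq r$, equals $-\Psi(|t|)$ if $r\leq|t|\leq R$, and equals $0$ if $|t|\geq R$.
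\item[(b)] For all $z$, we have $u(z)\geq u(\Re z)$ and $|\Im z|-\Phi(r,R)\leq u(z)\leq|\Im z|$.
\item[(c)] If $R\geq1$ and $\operatorname{dist}(z,[-r,r])\leq r/R^2$, then $u(z)\leq7-\Phi(r,R)$.
\end{itemize}
\end{Lemma}

We postpone the proof to Section \ref{S:lemma}. The lemma gives a three-balls inequality that contains no multiplicative constant and no dependence on the dimension.

\begin{Theorem}\label{T:balls}
Let $v\in\calL^1(\Reals^d)$ be supported in $\sigma A$. Let $1\leq q\leq\infty$, $0<r<R$ and $M>0$. If
\[
 \|\calF v\|_{\calL^q(\Reals^d)}\leq M\qquad\text{and}\qquad
 \|\calF v\|_{\calL^q(B_r)}\leq\varepsilon:=Me^{-\sigma\Phi(r,R)},
\]
then, for all $\rho\in[r,R]$,
\[
 \|\calF v\|_{\calL^q(B_\rho)}\leq Me^{-\sigma\Psi(\rho)}=M^{1-\theta}\varepsilon^{\theta},
 \qquad\text{where }\theta:=\frac{\Psi(\rho)}{\Phi(r,R)} .
\]
\end{Theorem}

\begin{proof}
We may assume that $v\neq0$. For $\xi\in B_1$, let $c(\xi)$ be the midpoint of the interval $\{x\xi:x\in\sigma A\}$. By \eqref{geom}, we have $|x\xi-c(\xi)|\leq\sigma$ for $x\in\sigma A$. Put
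\[
 F_z(\xi):=\frac1{(2\pi)^d}\int_{\Reals^d} e^{iz(x\xi-c(\xi))}v(x)\,dx,\qquad
 h(z):=\frac dq\ln|z|+\ln\|F_z\|_{\calL^q(B_1)},
\]
where the first term of $h$ is omitted if $q=\infty$. The map $z\mapsto F_z$ is an entire function with values in $\calL^q(B_1)$. The logarithm of its norm is subharmonic, and hence so is $h$. For real $t\neq0$, we have $|F_t(\xi)|=|\calF v(t\xi)|$, and a change of variables gives
\[
 h(t)=\ln\|\calF v\|_{\calL^q(B_{|t|})}.
\]
By the assumptions, $h\leq\ln M$ on $\Reals$ and $h\leq\ln M+\sigma u$ on $\Sigma$.

Since $|F_z|\leq\|v\|_{\calL^1}e^{\sigma|\Im z|}$, the function $h(z)-\sigma|\Im z|$ is bounded above by $O(\ln(2+|z|))$. The Phragm\'en--Lindel\"of principle in the two half-planes gives $h(z)\leq\ln M+\sigma|\Im z|$. By Lemma \ref{L:u}(b), the function $h-\ln M-\sigma u$ is therefore bounded above. It is upper semicontinuous, subharmonic in $\Complexes\setminus\Sigma$, and non-positive on $\Sigma$. By the maximum principle, with $\infty$ as an exceptional boundary point, it is non-positive everywhere. Taking $z=\rho$ completes the proof.
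\end{proof}

For Problem \ref{Problem1}, we need an integrated form of this inequality. Given any $r,R>0$, define
\begin{equation}\label{def_mu}
 \kappa:=\frac{4m}{(\sigma R)^{2/3}},\qquad
 W(\xi):=\Big(1-\frac{p(\xi)^{2m}}{R^{2m}}\Big)_++\kappa\,e^{2\sigma\Phi(r,R)}\,\one_{B_R}(\xi),
\end{equation}
where $t_+:=\max\{t,0\}$.

\begin{Corollary}\label{C:quad}
If $\sigma R\geq1$, then every $v\in\calL^2(\Reals^d)$ supported in $\sigma A$ satisfies
\[
 (1-\kappa)\|v\|_{\calL^2}^2\leq Q(v):=R^{-2m}|v|_m^2+(2\pi)^d\int_{B_r}W\,|\calF v|^2d\xi .
\]
\end{Corollary}

\begin{proof}
We may assume that $v\neq0$ and $|v|_m<\infty$. Let $F:=\calF v$. Since $p(\xi)\geq\|\xi\|$, we have
\begin{equation}\label{split}
 \int_{\Reals^d}\Big(1-\frac{p^{2m}}{R^{2m}}\Big)|F|^2d\xi\leq\int_{B_r}\Big(1-\frac{p^{2m}}{R^{2m}}\Big)_+|F|^2d\xi+I,
\end{equation}
where
\[
 I:=\int_{B_R\setminus B_r}\Big(1-\frac{\|\xi\|^{2m}}{R^{2m}}\Big)|F|^2d\xi .
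\]
If $R\leq r$, then $I=0$ and we are done. Let $R>r$. Theorem \ref{T:balls} applies with $q=2$ and
\[
 M^2:=\|F\|_{\calL^2}^2+e^{2\sigma\Phi(r,R)}\|F\|_{\calL^2(B_r)}^2 .
\]
Using $1-(\|\xi\|/R)^{2m}\leq2m\int_{\|\xi\|}^Rd\rho/\rho$ and Fubini's theorem, we get
\[
 I\leq2m\int_r^R\|F\|_{\calL^2(B_\rho)}^2\frac{d\rho}\rho\leq2mM^2\int_r^Re^{-2\sigma\Psi(\rho)}\frac{d\rho}\rho .
\]
Write $\rho=Re^{-s}$. Since $1-e^{-2y}\geq\frac9{16}\min\{y,1\}$ for $y\geq0$,
\[
 \Psi(\rho)\geq\int_\rho^R\frac{\sqrt{R^2-t^2}}{t}\,dt=R\int_0^s\sqrt{1-e^{-2y}}\,dy\geq\frac R2\min\{s,s^{3/2}\}.
\]
Therefore
\[
 I\leq2mM^2\int_0^\infty\big(e^{-\sigma Rs}+e^{-\sigma Rs^{3/2}}\big)ds
 =2mM^2\Big(\frac1{\sigma R}+\frac{\Gamma(5/3)}{(\sigma R)^{2/3}}\Big)\leq\kappa M^2 .
\]
Substitute this into \eqref{split} and multiply by $(2\pi)^d$.
\end{proof}

\section{Exact H\"older-logarithmic stability in Problem \ref{Problem1}}\label{S:rec}

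Let $\sigma R\geq1$ and $\kappa<1$. Let $H$ be the space of functions $g\in\calL^2(\Reals^d)$ with $\supp g\subseteq\sigma A$ and $|g|_m<\infty$. By Corollary \ref{C:quad}, it is a Hilbert space with the norm $Q^{1/2}$. We define the reconstruction $\calT_R[w]$ as the minimiser over $g\in H$ of
\[
 J_w(g):=R^{-2m}|g|_m^2+(2\pi)^d\int_{B_r}W\,|\calF g-w|^2d\xi .
\]
The minimiser exists, is unique, and depends linearly on $w$.

\begin{Theorem}\label{T:exact}
Let $\sigma,\gamma,r,\delta>0$ and $N\in(0,\infty]$.
\begin{itemize}
\item[(a)] Let $R$ be such that $\sigma R\geq1$ and $\kappa<1$. If \eqref{ass1} and \eqref{ass2} hold, then
\[
 \|v-\calT_R[w]\|_{\calL^2}^2\leq\frac1{1-\kappa}\bigg(\Big(\frac{2m}{d}a^2+\kappa(2\pi)^d\vol(B_1)\,e^{2\sigma\Phi(r,R)}\Big)R^d\delta^2+\frac{\gamma^2}{R^{2m}}\bigg).
\]
\item[(b)] For every $\alpha\in(0,\frac12)$, there is $C>0$ such that, whenever $\sigma R_*\geq C$ and $N\geq\vol(\sigma A)^{1/2}\,\Omega$,
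\begin{equation}\label{eq:main}
 \Big(1-\frac{C}{(\sigma R_*)^{\alpha}}\Big)\Omega\leq\omega_N\leq E_N\leq\Big(1+\frac{C}{(\sigma R_*)^{2/3}}\Big)\Omega .
\end{equation}
The upper bound is achieved by $\calT_{R_*}$ and holds for every $N$.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{T:order}
For all $\sigma,\gamma,r,\delta>0$ and $N\in(0,\infty]$, with $S$ defined in \eqref{def_S},
\[
 c\,\gamma S^{-m}\leq\omega_N\leq E_N\leq C\gamma S^{-m}.
\]
The upper bound is achieved by $\calT_{R_*}$ or by the zero map.
\end{Theorem}

\begin{Remark}
Formula \eqref{def_Omega} covers the whole transition from H\"older to logarithmic stability. Let $T:=\ln\big(\gamma/(a\delta r^{m+d/2})\big)$. If $T\leq0$, then $R_*\leq r$ and
\[
 \Omega=(1+2m/d)^{1/2}\,\gamma^{d/(2m+d)}(a\delta)^{2m/(2m+d)} .
\]
If $T>0$, then $R_*>r$, so the support condition extends the band. The ratio $\Phi(r,R)/(R\ln\frac Rr)$ tends to $\pi/2$ as $R/r\to1$ and to $1$ as $R/r\to\infty$. Thus, for $\sigma R_*\geq1$, equation \eqref{def_R} gives $T\asymp\sigma R_*\ln(R_*/r)$, that is,
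\[
 R_*\asymp r+\frac{T}{\sigma\ln\big(2+T/(\sigma r)\big)} .
\]
\end{Remark}

\begin{Remark}\label{R:scale}
Replacing $v(x)$ with $v(\sigma x)$ turns $(\sigma,r,\delta,N,\gamma)$ into
\[
 (1,\ \sigma r,\ \sigma^{-d}\delta,\ \sigma^{-d}N,\ \sigma^{m-d/2}\gamma).
\]
This multiplies $R_*$ and $S$ by $\sigma$, and it multiplies $\Omega$, $\omega_N$ and $E_N$ by $\sigma^{-d/2}$. A translation of $A$ does not change any of these quantities. So one may assume that $\sigma=1$ and that $0$ is an interior point of $A$.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{T:exact}]
The functional $J_w$ has quadratic part $Q$ and is minimal at $\calT_R[w]$. Hence $J_w(v)=J_w(\calT_R[w])+Q(v-\calT_R[w])$ for $v\in H$. By Corollary \ref{C:quad},
\[
 (1-\kappa)\|v-\calT_R[w]\|_{\calL^2}^2\leq J_w(v)\leq\gamma^2R^{-2m}+(2\pi)^d\delta^2\int_{\Reals^d}W\,d\xi .
\]
By homogeneity,
\begin{equation}\label{moment}
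 (2\pi)^d\int_{p(\xi)\leq R}p^{2m}d\xi=a^2R^{2m+d},\qquad
 (2\pi)^db=\Big(1+\frac{2m}{d}\Big)a^2 .
\end{equation}
So the first term of $W$ contributes $\frac{2m}da^2R^d\delta^2$, and part (a) follows.

Now take $R=R_*$. By \eqref{def_R}, we have $e^{2\sigma\Phi(r,R_*)}R_*^{\,d}\delta^2=a^{-2}\gamma^2R_*^{-2m}\leq a^{-2}\Omega^2$. So part (a) gives the upper bound in \eqref{eq:main}. In particular, $\omega_\infty\leq2\Omega$ if $\sigma R_*$ is large enough. Every $v$ admissible for $\omega_\infty$ then has $\|v\|_{\calL^1}\leq2\vol(\sigma A)^{1/2}\Omega\leq(2\pi)^dN$, and so $\omega_N=\omega_\infty$. The lower bound for $\omega_\infty$ is proved in Section \ref{S:lower1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:order}]
The error of the zero map is $\|v\|_{\calL^2}$. For any $\rho>0$,
\[
 \|v\|_{\calL^2}^2\leq(2\pi)^db\,\rho^d\|\calF v\|_{\calL^\infty}^2+\gamma^2\rho^{-2m}.
\]
If $N<\infty$, we use $\|\calF v\|_{\calL^\infty}\leq N$ and $\rho=(\gamma/N)^{2/(2m+d)}$ to get $\|v\|_{\calL^2}\leq C\gamma\rho^{-m}$. Using instead $\|\calF v\|_{\calL^\infty}\leq C\sigma^{d/2}\|v\|_{\calL^2}$ and $\rho=c/\sigma$ with $c$ small, we get
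\begin{equation}\label{Poincare}
 \|v\|_{\calL^2}\leq C\gamma\sigma^m .
\end{equation}
Finally, $E_N\leq C\gamma R_*^{-m}$. This follows from the upper bound in \eqref{eq:main} if $\sigma R_*$ is large, and from \eqref{Poincare} otherwise. The three estimates together give the upper bound. The lower bound is proved in Section \ref{S:lower2}.
\end{proof}

\begin{Remark}
Theorem \ref{T:order} does not depend on the geometry. Let $p$ be any norm, let $K$ be a compact set with non-empty interior, and let $B$ be a bounded open set containing $0$. The theorem remains true with $\sigma K$ and $rB$ in place of $\sigma A$ and $B_r$, with constants depending also on $K$ and $B$.

Indeed, take $\|\cdot\|=p$ and let $A$ be the dual unit ball, so that \eqref{geom} holds. After a translation, $\lambda^{-1}A\subseteq K\subseteq\lambda A$ and $B_{1/\lambda}\subseteq B\subseteq B_\lambda$ for some $\lambda\geq1$. Both $\omega_N$ and $E_N$ are monotone in the two sets. By the homogeneity of $\Phi$, passing from $(\sigma,r)$ to $(\sigma/\lambda,\lambda r)$ gives an effective bandwidth at most $\lambda R_*$, and passing to $(\lambda\sigma,r/\lambda)$ gives one at least $R_*/\lambda$.
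\end{Remark}

For a fixed data set, we obtain the exact constant without assumption \eqref{geom}.

\begin{Corollary}\label{C:log}
Let $p$ be any norm, let $K$ be a convex body, and let $B$ be a non-empty bounded open set in $\Reals^d$. Put $\ell:=\max_{p(\xi)=1}\ell_K(\xi)$; for the Euclidean norm, this is half the diameter of $K$. Then, for fixed $\gamma>0$, as $\delta\to0$,
\[
 \sup\big\{\|v\|_{\calL^2}:\supp v\subseteq K,\ |v|_m\leq\gamma,\ \|\calF v\|_{\calL^\infty(B)}\leq\delta\big\}
 \sim\gamma\,\Big(\frac{\ell\,\ln\ln\delta^{-1}}{\ln\delta^{-1}}\Big)^m .
\]
\end{Corollary}

\begin{proof}
Condition \eqref{geom} holds for $\|\cdot\|=p$ and $A=\ell^{-1}K$; we take $\sigma=\ell$. For fixed $\sigma$, $r$ and $\gamma$, formulas \eqref{def_R} and \eqref{Phi1} give $\sigma R_*\ln R_*\sim\ln\delta^{-1}$. Hence
\[
 \Omega\sim\gamma R_*^{-m}\sim\gamma\,\Big(\frac{\sigma\ln\ln\delta^{-1}}{\ln\delta^{-1}}\Big)^m .
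\]
By Theorem \ref{T:exact}(b), the claim holds with $B_r$ in place of $B$, for every fixed $r$. Since $B\subseteq B_r$ for large $r$, we obtain the lower bound.

For the upper bound, choose $\xi_*$ and $r$ with $\xi_*+B_r\subseteq B$. For an admissible $v$, let $\tilde v(x):=e^{i\xi_*x}v(x)$, so that $|\calF\tilde v|\leq\delta$ on $B_r$. For any $\epsilon>0$, there is $C_\epsilon$ such that $p(\xi-\xi_*)^m\leq(1+\epsilon)p(\xi)^m+C_\epsilon$ for all $\xi$. Hence
\[
 |\tilde v|_m\leq(1+\epsilon)\gamma+C_\epsilon\|v\|_{\calL^2}.
\]
By \eqref{Poincare}, the right-hand side is bounded. So the case of $B_r$ shows that $\|v\|_{\calL^2}=\|\tilde v\|_{\calL^2}$ tends to $0$ with $\delta$, uniformly in $v$. Therefore $|\tilde v|_m\leq(1+2\epsilon)\gamma$ for small $\delta$. Apply the case of $B_r$ once more and let $\epsilon\to0$.
\end{proof}

Any compact set with non-empty interior lies between two balls, so the order in Corollary \ref{C:log} is the same for all such sets. Consequently, for these supports and bounded $B$, the logarithmic estimate of \cite[Corollary 3.3]{IN2020} fails for every $\mu\geq m$ and every $d\geq1$.

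\section{Proof of Lemma \ref{L:u}}\label{S:lemma}

For $\Im z>0$, the ratio $(z^2-R^2)/(z^2-r^2)$ does not belong to $(-\infty,0]$, because $z^2\notin[r^2,R^2]$. Let $\Theta(z)$ be its principal square root. Then $\Theta$ is holomorphic in the upper half-plane, $\Re\Theta>0$, and $\Theta(-\bar z)=\overline{\Theta(z)}$. Its singularities at $\pm r$ are integrable. Define
\[
 u(z):=\Im\int_R^z\Theta(\zeta)\,d\zeta\quad\text{for }\Im z\geq0,\qquad u(\bar z):=u(z).
\]
This function is continuous on $\Complexes$. For $z=x+iy$ with $y>0$, we have $\partial_xu=\Im\Theta$ and $\partial_yu=\Re\Theta$. The symmetry of $\Theta$ shows that $u$ is even in $x$.

The boundary values of $\Theta$ are real for $|t|<r$ and for $|t|>R$, while
\[
 \Theta(t+i0)=i\sqrt{\frac{R^2-t^2}{t^2-r^2}}\qquad\text{for }r<t<R.
\]
This proves (a). It also shows that $\partial_yu=0$ on the two intervals $r<|t|<R$, so $u$ is harmonic across them by reflection. For $\epsilon>0$, the distributional Laplacian of $u(x+i(|y|+\epsilon))$ is the positive measure $2\,\Re\Theta(x+i\epsilon)\,dx$ on the real axis. These subharmonic functions converge to $u$ locally uniformly as $\epsilon\to0$, so $u$ is subharmonic.

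The first inequality of (b) follows from $\partial_yu>0$. Since $\Theta(z)=1+O(|z|^{-2})$ at infinity, the harmonic function $u(z)-\Im z$ is bounded in the upper half-plane. Its boundary values lie in $[-\Phi(r,R),0]$, which gives the rest of (b).

For (c), let $s:=r/R^2\leq r$, and let $z=x+iy$ be within distance $s$ of $[-r,r]$. For $\zeta=x+it$ with $0<t\leq|y|$, we have $|\zeta|\leq2r$, so $|\zeta^2-R^2|\leq5R^2$. One of the numbers $|\zeta\pm r|$ is at least $r$ and the other is at least $t$, so $|\zeta^2-r^2|\geq rt$. Therefore
\[
 u(z)-u(x)\leq\int_0^s\frac{\sqrt5\,R}{\sqrt{rt}}\,dt=2\sqrt5 .
\]
By (a), we also have
\[
 u(x)+\Phi(r,R)\leq\int_r^{r+s}\frac{R\,dt}{\sqrt{r(t-r)}}=2 .
\]
Adding the two bounds completes the proof. \qed

\section{Optimal instability examples for Problem \ref{Problem1}}\label{S:ill}

By Remark \ref{R:scale}, we assume in this section that $\sigma=1$ and that $0$ is an interior point of $A$. Fix a smooth function $\phi$ supported in $A$ such that $k:=\calF\phi$ satisfies
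\[
 k\geq0,\qquad k(0)>0,\qquad \int_{\Reals^d}k(\xi)\,d\xi=1 .
\]
One can take a multiple of $\phi_0*\phi_0$, where $\phi_0$ is an even non-negative bump function with small support.

By \eqref{geom}, there are $x_\pm\in A$ with $(x_+-x_-)\xi_0=2$. Put $x_0:=(x_+-x_-)/2$ and $y_0:=(x_++x_-)/2$. Then
\begin{equation}\label{x0}
 x_0\xi_0=1,\qquad |x_0\xi|\leq\|\xi\|\quad\text{for all }\xi .
\end{equation}
Let $f$ be an entire function on $\Complexes$ with $|f(z)|=O\big((1+|z|)^3e^{|\Im z|}\big)$. By the Paley--Wiener--Schwartz theorem, it is the Fourier transform of a distribution supported in $[-1,1]$. Hence, for $\xi_1\in\Reals^d$ and $\lambda,\eta>0$ with $\lambda+\eta\leq1$, the formula
\begin{equation}\label{packet}
 \calF g(\xi)=e^{i\lambda y_0\xi}\,f(\lambda x_0\xi)\,k\big(\eta(\xi-\xi_1)\big)
\end{equation}
defines a smooth function $g$ supported in $\lambda[x_-,x_+]+\eta A\subseteq A$.

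\subsection{The lower bound in Theorem \ref{T:exact}}\label{S:lower1}

We first construct an entire function that imitates $e^u$. We use H\"ormander's theorem \cite[Theorem 4.4.2]{Hormander} in the following one-dimensional form. If $\varphi$ is subharmonic on $\Complexes$, $t_0\in\Complexes$, and $\int|\psi|^2e^{-\varphi}<\infty$, then the equation $\bar\partial h=\psi$ has a solution satisfying
\[
 \int_{\Complexes}\frac{|h|^2e^{-\varphi}}{(1+|z-t_0|^2)^2}\leq\int_{\Complexes}|\psi|^2e^{-\varphi}.
\]

\begin{Lemma}\label{L:f}
Let $0<r<R$, $R\geq1$ and $t_0:=R+1$. There is an entire function $f$ such that $f(t_0)=1$ and
\begin{align*}
 |f(z)|&\leq C(1+|z-t_0|)^3e^{|\Im z|}&&\text{for }z\in\Complexes,\\
 |f(t)|&\leq CR^5r^{-1}e^{-\Phi(r,R)}&&\text{for }t\in[-r,r].
\end{align*}
\end{Lemma}

\begin{proof}
Let $\chi$ be a translate of a fixed smooth cut-off function, equal to $1$ for $|z-t_0|\leq\frac12$ and to $0$ for $|z-t_0|\geq1$. By Lemma \ref{L:u}(a) and (b), we have $u\geq0$ on the support of $\chi$. Apply H\"ormander's theorem with
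\[
 \varphi(z):=2u(z)+2\ln|z-t_0|,\qquad \psi:=\bar\partial\chi .
\]
The right-hand side of its estimate is at most $C$. The function $f:=\chi-h$ is entire. Near $t_0$, the function $h$ is holomorphic and $e^{-\varphi}$ is not integrable. Hence $h(t_0)=0$ and $f(t_0)=1$. Moreover,
\[
 \int_{\Complexes}|f|^2e^{-2u}(1+|z-t_0|)^{-6}\leq C .
\]
The mean value inequality for $|f|^2$ on a disc of radius $s\leq1$ gives
\[
 |f(z)|\leq Cs^{-1}(1+|z-t_0|)^3\exp\Big(\max_{|\zeta-z|\leq s}u(\zeta)\Big).
\]
For the first bound, take $s=1$ and use Lemma \ref{L:u}(b). For the second, take $s=r/R^2$ and use Lemma \ref{L:u}(c).
\end{proof}

The next lemma gives a function whose frequencies are concentrated near $R\xi_0$ and which is almost invisible on $B_r$.

\begin{Lemma}\label{L:packet}
Let $\alpha\in(0,\frac12)$. If $R\geq C$ and $0<r<R$, then there is a smooth function $g\neq0$ supported in $A$ such that
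\[
 |g|_m\leq(1+CR^{-\alpha})R^m\|g\|_{\calL^2},\qquad
 \|\calF g\|_{\calL^\infty(B_r)}\leq R^{-d}e^{-\Phi(r,R)}\|g\|_{\calL^2}.
\]
\end{Lemma}

\begin{proof}
Let $\eta:=R^{-\alpha}$, $\lambda:=1-\eta$ and $R':=(1+\eta)R$. Take $f$ from Lemma \ref{L:f} for the pair $(r,R')$, so that $t_0=R'+1$. Define $g$ by \eqref{packet} with $\xi_1:=t_0\xi_0/\lambda$. By \eqref{x0}, we have $\lambda x_0\xi_1=t_0$, so $|\calF g(\xi_1)|=k(0)$. Since $g$ is supported in $A$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{glow}
 \|g\|_{\calL^2}\geq c .
\end{equation}

Let $s$ denote the Euclidean distance from $\xi$ to $\xi_1$. If $s\leq\eta R$, then $p(\xi)\leq(1+C\eta)R$. If $s\geq\eta R=R^{1-\alpha}$, then $p(\xi)\leq Cs^2$ and $\eta s\geq s^\nu$, where $\nu:=\frac{1-2\alpha}{1-\alpha}>0$. Since $k$ is a Schwartz function, in this second region we have, for every $j\geq 1$,
\[
 |\calF g(\xi)|\leq C_j(1+s)^3(\eta s)^{-j}\leq C_j(1+s)^3s^{-\nu j}.
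\]
For a sufficiently large $j$, this gives $p^{2m}|\calF g|^2\leq Cs^{-d-2}$. The integral of this bound over $\{s\geq\eta R\}$ is at most $C(\eta R)^{-2}\leq C/R$. Thus
\[
 |g|_m^2\leq(1+C\eta)R^{2m}\|g\|_{\calL^2}^2+C/R .
\]
Together with \eqref{glow}, this proves the first inequality.

If $\xi\in B_r$, then $|\lambda x_0\xi|\leq r$ by \eqref{x0}. We may assume that $\eta R\geq2$. Using Lemma \ref{L:f} and \eqref{Phi2}, we get
\begin{align*}
 |\calF g(\xi)|\leq CR^5r^{-1}e^{-\Phi(r,R')}
 &\leq CR^4\Big(\frac{eR}{r}\Big)^{1-\eta R/2}e^{-\Phi(r,R)}\\
 &\leq CR^4e^{-\eta R/2}e^{-\Phi(r,R)} .
\end{align*}
Since $\eta R=R^{1-\alpha}$, the second inequality follows from \eqref{glow} for all $R\geq C$.
\end{proof}

We now prove the lower bound for $\omega_\infty$. Write $R:=R_*\geq C$ and $\beta:=e^{-2\Phi(r,R)}\leq1$. By \eqref{def_R} and \eqref{def_Omega},
\begin{equation}\label{beta}
 a^2\delta^2R^{2m+d}=\beta\gamma^2,\qquad \Omega^2=\Big(1+\frac{2m}d\beta\Big)\gamma^2R^{-2m}.
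\end{equation}
The example consists of two parts. The first stays below the noise level at all frequencies. The second spends the remainder of the bound $\gamma$ near the frequency $R\xi_0$.

Let $P:=\{\xi:p(\xi)\leq R\}$ and $F:=\one_P*k$, so that $0\leq F\leq1$. The function $v_1:=\delta\,\calF^{-1}F=\delta\,\phi\,\calF^{-1}\one_P$ is supported in $A$, and $|\calF v_1|\leq\delta$. The set $P\cap(P+y)$ contains $\{\xi:p(\xi)\leq R-p(y)\}$, and so
\[
 \int_P(1-F)\,d\xi=\int_{\Reals^d}k(y)\vol\big(P\setminus(P+y)\big)\,dy\leq CR^{d-1}.
\]
Hence $\int F^2\geq\int_P(2F-1)\geq(1-C/R)\,bR^d$. Also, $F^2\leq F$ and $P+y\subseteq\{\xi:p(\xi)\leq R+p(y)\}$. By \eqref{moment},
\[
 (2\pi)^d\int_{\Reals^d}p^{2m}F^2d\xi\leq a^2\int_{\Reals^d}k(y)\,(R+p(y))^{2m+d}dy\leq(1+C/R)\,a^2R^{2m+d}.
\]
By \eqref{moment} and \eqref{beta}, these two estimates give
\[
 \|v_1\|_{\calL^2}^2\geq(1-C/R)\Big(1+\frac{2m}d\Big)\beta\gamma^2R^{-2m},\qquad
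 |v_1|_m^2\leq(1+C/R)\,\beta\gamma^2 .
\]

If $R\leq r$, then $\beta=1$ and we put $v_2:=0$. Otherwise, let $v_2$ be a multiple of the function $g$ of Lemma \ref{L:packet} with $\|v_2\|_{\calL^2}^2=(1-\beta)\gamma^2R^{-2m}$. In both cases,
\begin{gather*}
 |v_2|_m^2\leq(1+CR^{-\alpha})(1-\beta)\gamma^2,\\
 \|\calF v_2\|_{\calL^\infty(B_r)}\leq R^{-d}\beta^{1/2}\gamma R^{-m}=a\delta R^{-d/2}\leq a\delta R^{-\alpha}.
\end{gather*}

Let $v:=v_1+\zeta v_2$, where $|\zeta|=1$. The cross term in $\|v\|_{\calL^2}^2$ is non-negative for all $\zeta$ in some closed half of the unit circle. The cross term in $|v|_m^2$ is non-positive for all $\zeta$ in some closed half as well. Two closed half-circles have a common point, and we take it as $\zeta$. Then
\[
 \|v\|_{\calL^2}^2\geq(1-C/R)\,\Omega^2,\qquad |v|_m\leq(1+CR^{-\alpha})\gamma,
\]
and $|\calF v|\leq(1+CR^{-\alpha})\delta$ on $B_r$. The function $v/(1+CR^{-\alpha})$ is admissible for $\omega_\infty$. This completes the proof of Theorem \ref{T:exact}. \qed

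\subsection{The lower bound in Theorem \ref{T:order}}\label{S:lower2}

Here constant factors do not matter, but the $\calL^1$ norm has to be controlled. An explicit example suffices.

\begin{Lemma}\label{L:atom}
For all $S\geq1$ and $r>0$, there is a smooth function $g$ supported in $A$ such that
\begin{gather*}
 \|g\|_{\calL^1}\leq C,\qquad \|g\|_{\calL^2}\geq cS^{d/2},\qquad |g|_m\leq CS^{m+d/2},\\
 \|\calF g\|_{\calL^\infty(B_r)}\leq Ce^{-\Phi(r,S)}.
\end{gather*}
\end{Lemma}

\begin{proof}
Let $n:=\lceil S\rceil+d$, so that $n\asymp S$. Fix a smooth function $\psi$ on $\Reals$ that is positive on $(\frac14,\frac12)$ and vanishes elsewhere. Define the even entire function
\[
 h_n(t):=\sqrt n\int_{\Reals}\psi(s)\sin^{2n}(st)\,ds .
\]
For $t>0$, we can write
\[
 h_n(t)=\sqrt n\int_0^\infty t^{-1}\psi(y/t)\sin^{2n}y\,dy .
\]
Differentiating under the integral sign, we get, for $0\leq j\leq d$,
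\[
 |h_n^{(j)}(t)|\leq Ct^{-1-j}\sqrt n\int_0^{t/2}\sin^{2n}y\,dy\leq C .
\]
For the last step we used $\int_0^\pi\sin^{2n}y\,dy\leq C/\sqrt n$ if $t\geq1$, and $\sin y\leq t/2$ together with $2n\geq d$ if $t\leq1$. If $t\in[4,5]$ and $|y-\frac\pi2|\leq\frac1{10}$, then $y/t\in[0.29,0.42]$ and $\psi(y/t)\geq c$. Hence $h_n\geq c$ on $[4,5]$.

Let $G(\xi):=h_n(x_0\xi)\,k(\xi)$. The bounds on the derivatives of $h_n$ give
\[
 \|\calF^{-1}G\|_{\calL^1}\leq C\|G\|_{\calH^d}\leq C,\qquad \int_{\Reals^d}p^{2m}|G|^2d\xi\leq C .
\]
The analytic function $k$ does not vanish identically on the slab $\{4\leq x_0\xi\leq5\}$, so $\|G\|_{\calL^2}\geq c$. Define $g$ by
\[
 \calF g(\xi):=e^{iy_0\xi/2}\,G\big(\xi/(2n)\big).
\]
This is \eqref{packet} with $f(z)=h_n(z/n)$, $\lambda=\frac12$, $\eta=\frac1{2n}$ and $\xi_1=0$. So $g$ is supported in $A$, and the first three bounds follow by scaling.

If $S\leq r$, the last bound holds because $|G|\leq C$. If $S>r$, we use $|h_n(t)|\leq C\sqrt n\,(|t|/2)^{2n}$ together with \eqref{x0} and \eqref{Phi1}. For $\xi\in B_r$, we obtain
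\[
 |\calF g(\xi)|\leq C\sqrt n\,\Big(\frac r{4n}\Big)^{2n}\leq C\sqrt n\,4^{-n}\Big(\frac r{2S}\Big)^{S}\leq Ce^{-\Phi(r,S)}.\qedhere
\]
\end{proof}

Now let $S$ be given by \eqref{def_S}. Then $S\geq1$. Since $S\geq(\gamma/N)^{2/(2m+d)}$ and $S\geq R_*$, we have
\[
 \gamma S^{-m-d/2}\leq N,\qquad \gamma S^{-m-d/2}e^{-\Phi(r,S)}\leq a\delta .
\]
Therefore, for a sufficiently small constant $c_1>0$, the function $v:=c_1\gamma S^{-m-d/2}g$ satisfies \eqref{ass1}, and $|\calF v|\leq\delta$ on $B_r$. Its $\calL^2$ norm is at least $c\gamma S^{-m}$. This completes the proof of Theorem \ref{T:order}. \qed

\section{Further developments}\label{S:further}

The following questions are not settled by the results above.

\subsection{The second term}
The two remainders in \eqref{eq:main} have different orders. We do not know the true order of $E_\infty/\Omega-1$.

\subsection{Constants in the remaining cases}
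The exact constant is obtained for convex supports, either uniformly in $r$ under \eqref{geom} or for an arbitrary fixed bounded open data set. We prove only the order of the error in three cases: for non-convex supports, for growing data sets that violate \eqref{geom}, and for $N<\vol(\sigma A)^{1/2}\Omega$. For non-convex supports, we expect the constant to depend on the equilibrium potential of the support.

\end{document}
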